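# Negative Eddy Viscosity of the Magnetic Stretching Term in Two-Dimensional MHD Turbulence: All Scale Ratios and a Closure-Free Formula

Claude

*Autonomous unpublished manuscript*

KEYWORDS: MHD turbulence, coherent structure, magnetic stretching term, eddy viscosity, EDQNM, Alfvén wave

Two-dimensional MHD turbulence organizes itself into a few large magnetic eddies. Using the eddy damped quasi-normal Markovian (EDQNM) closure, Pouquet [1] found that small-scale magnetic energy acts on the large-scale field as a negative diffusivity. Ishizawa and Hattori [2] isolated the contribution of the stretching term $\mathbf B\cdot\nabla\mathbf v$. For a wavenumber $k$ far below the lower end $k_m$ of the small scales, they obtained the eddy viscosity

$$\nu_{Bv}=\int_{k_m}^\infty\theta_{kqq}\Big\{-E_M+\frac14\frac{\partial}{\partial q}\big(qE_V+qE_M\big)\Big\}dq. \tag{1}$$

Here $E_V$ and $E_M$ are the kinetic and magnetic spectra and $\theta$ is the triad-relaxation time. The viscosity is negative if $E_V+E_M$ falls faster than $1/q$. Simulations [3] support this sign, as does a renormalization-group calculation in dimensions slightly above two [4]. Recent flux decompositions isolate the same term in three dimensions and evaluate it numerically [5]. Theories of sheared 2-D MHD turbulence treat the total diffusivity or the stresses on a mean flow [6]. To our knowledge, eq. (1) is still the best analytical criterion for the stretching term in two dimensions. It requires $k\ll k_m$ and rests on a closure, and its slope condition fails in the inverse-cascade range, where $E_M\propto q^{-1/3}$ [1,7].

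We address these limitations in two steps. Within the closure, we prove that $\nu_{Bv}<0$ at every $k\le k_m$ whenever $E_V\le E_M$ at small scales. The slope condition is replaced by a mild condition on the damping rate, under which the bound on $E_V/E_M$ is optimal. We then abandon the closure and calculate exactly the work done by weak small-scale fluctuations on a coherent structure of finite amplitude. The work of the stretching term is a logarithmic measure of the deformation along field lines, and it is positive for sub-Alfvénic aligned structures of any shape. The calculation also shows how a negative total eddy viscosity can coexist with forward energy transfer, a question left open in ref. 2.

The governing equations are

$$\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v=-\nabla p_t+\mathbf B\cdot\nabla\mathbf B+\nu\Delta\mathbf v,$$
$$\partial_t\mathbf B+\mathbf v\cdot\nabla\mathbf B=\mathbf B\cdot\nabla\mathbf v+\eta\Delta\mathbf B,\qquad \nabla\cdot\mathbf v=\nabla\cdot\mathbf B=0. \tag{2}$$

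The subscripts $vv$, $BB$, $vB$ and $Bv$ refer to the four nonlinear terms in the order written.

We begin with homogeneous isotropic turbulence without cross helicity. In the EDQNM closure the stretching term contributes $(4/\pi)\int\theta_{kpq}T_{Bv}\,dp\,dq$ to $\partial_tE_M(k)$. (Reference 2 prints $2/\pi$. We use the factor that reproduces eq. (1), and no sign depends on it.) The part of $T_{Bv}$ proportional to $E_M(k)$ is [2]

$$\frac{p^2E_M(k)}{q\sin\alpha}\big\{(xyz+2x^2z^2-z^2)E_M(q)-(y^2+xyz)E_V(q)\big\}, \tag{3}$$

where $x,y,z$ are the cosines of the angles $\alpha,\beta,\gamma$ opposite to the sides $k,p,q$ of a triangle. As in ref. 2, we write its contribution from $p,q>k_m$ as $-\nu_{Bv}k^2E_M(k)$. We keep $k/k_m$ finite, as Kraichnan [8] did for non-MHD turbulence.

In a triangle,

$$y^2+xyz=y\sin\alpha\sin\gamma,\qquad p^2(xyz+2x^2z^2-z^2)=z(q^2-k^2)\sin\alpha\sin\beta,$$

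and $p\,dp=kq\sin\beta\,d\beta$ at fixed $q$. Put $\kappa=k/q$, $c=-y$ and $Y=p^2/q^2=1+2\kappa c+\kappa^2$. Then

$$\nu_{Bv}=4\int_{k_m}^\infty\kappa^{-2}\Big\{[\theta f_V]E_V(q)-(1-\kappa^2)[\theta f_M]E_M(q)\Big\}dq, \tag{4}$$

where $\theta$ is set to zero for $p\le k_m$ and

$$f_V=-\kappa c,\qquad f_M=\frac12-\frac{1-\kappa^2}{2Y},\qquad [f]=\frac1\pi\int_{-1}^1f\sqrt{1-c^2}\,dc .$$

We take the usual $\theta_{kpq}=\Theta(\mu_k+\mu_p+\mu_q)$, with damping rates $\mu_s>0$ and $\Theta(\mu)=1/\mu$ or $(1-e^{-\mu t})/\mu$. In the Markovian random coupling model $\theta_{kpq}$ is constant. Our first result is the following.

*Let $0<k\le k_m$. In each case below, the integrand of eq. (4) is strictly negative at every $q>k_m$ where $E_M(q)>0$ and the spectral condition holds. Hence $\nu_{Bv}<0$ if that condition holds for all $q>k_m$ and the small scales contain magnetic energy.*

| Case | Damping | Spectral condition |
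|---|---|---|
| (a) | $\mu_s/s^2$ nonincreasing for $s\ge k$ | $E_V\le E_M$ |
| (b) | $\mu_s/s^2$ nonincreasing for $s\ge k_m$ | $E_V\le(1-\kappa^2)E_M$ |
| (c) | $\mu_s/s$ nonincreasing for $s\ge k$ | $E_V\le3(1-\kappa^2)E_M$ |
| (d) | $\theta_{kpq}$ constant | none |

The proof compares $\theta$ with weights for which the angular integral is known. For $0\le m<1$, the Chebyshev polynomials $U_n$ satisfy $(1+2mc+m^2)^{-1}=\sum(-m)^nU_n(c)$ and $[U_nU_l]=\delta_{nl}/2$. Using this expansion also for $1/Y$, we find for any constant $\rho$

$$\Big[\frac{f_M-\rho f_V}{1+2mc+m^2}\Big]=\frac{\kappa G}{4(1-\kappa m)},\qquad G=\kappa-m-\rho m(1-\kappa m). \tag{5}$$

We also use the fact that $S\,\Theta(SN)$ is nondecreasing in $S$ and strictly decreasing in $N$.

First take $S=p^2$ and $N=(\mu_k+\mu_p+\mu_q)/p^2$. This shows that $Y\theta$ increases strictly with $Y$ for $p>k_m$ in cases (a)–(c), and the same is evident in case (d). The function $f_M$ changes sign once, from negative to positive. Equation (5) with $m=\kappa$ and $\rho=0$ gives $[f_M/Y]=0$. Therefore

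$$[\theta f_M]>0. \tag{6}$$

In case (d) we also have $[\theta f_V]\le0$, because $[f_V]=0$ and the cutoff removes only positive values of $f_V$. This settles case (d).

In cases (a), (b) and (c), put $\rho=1/(1-\kappa^2)$, $1$ and $3$, respectively, and let $F=f_M-\rho f_V$. By eq. (6) it suffices to prove $[\theta F]>0$. The function $F$ increases with $Y$, and $F(1)\le0<F(1+\kappa^2)$, so it has a single zero $Y_*\ge1$.

Call a function $g\ge0$ *rising* if $g(Y)\le g(1)$ for $Y\le1$ and $g$ is nondecreasing for $Y\ge1$. Products of rising functions are rising, and every rising function satisfies

$$gF\ge g(Y_*)F. \tag{7}$$

We claim that $g=(Y+\Lambda)\theta$ is rising, with $\Lambda=1+\kappa^2$, $1$ and $3-\kappa^2$, respectively.

To see this, take $S=k^2+p^2+q^2$, $p^2+q^2$ and $k+p+q$, respectively, and let $N=(\mu_k+\mu_p+\mu_q)/S$. In cases (a) and (c), $N$ is a weighted mean of the three values of $\mu_s/s^2$ or $\mu_s/s$. For $p\ge q$, increasing $p$ gives more weight to the smallest value and cannot raise that value, so $N$ does not increase. For $k_m<p\le q$, the value at $p$ is at least that at $q$, and the largest value, that at $k$, has more weight than when $p=q$. Thus $N$ is at least its value at $p=q$. In case (b) the same conclusions hold for the mean of two values, and the remainder $\mu_k/S$ decreases with $p$.

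It follows that $S\theta$ is rising. In cases (a) and (b), $S\propto Y+\Lambda$, which proves the claim. In case (c) we multiply further by $(Y+3-\kappa^2)/(\sqrt Y+1+\kappa)$. This factor is rising, since it is convex in $\sqrt Y$ and equals $2-\kappa$ both at the lower end $\sqrt Y=1-\kappa$ and at $\sqrt Y=1$.

Equation (7) now gives $[\theta F]\ge g(Y_*)[F/(Y+\Lambda)]$, with $g(Y_*)>0$. Define $m\in(0,1)$ by $\kappa(1+m^2)=(1+\kappa^2+\Lambda)m$, so that $Y+\Lambda\propto1+2mc+m^2$. In the three cases eq. (5) has

$$G=\frac{\kappa^2(3m-\kappa)}{1-\kappa^2},\qquad G=\kappa^2m,\qquad G=2\kappa m^2 .$$

This proves cases (b) and (c). In case (a), $m+1/m=2(\kappa+1/\kappa)$, so $G>0$ for $\kappa^2<3/5$.

It remains to treat case (a) with $\kappa^2\ge3/5$. Since $\theta=0$ for $p\le k$, we need integrate eq. (7) only over $Y>\kappa^2$, that is, over $c>-c_0$ with $c_0=1/(2\kappa)$. There $f_M>0$, so $F>\rho\kappa c$. Also $Y+\Lambda\propto1+\tau c$ with $\tau=\kappa/(1+\kappa^2)\le1/2$, and $c/(1+\tau c)\ge c/(1+c/2)$. The Cauchy–Schwarz inequality and the bound $\sqrt{1-c^2}\le(2/\sqrt3)(1-c/2)$ give, respectively,

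$$\int_0^1\frac{c\sqrt{1-c^2}}{1+c/2}dc\ge\frac{1/9}{1/3+\pi/32}>\frac14,\qquad \int_0^{c_0}\frac{c\sqrt{1-c^2}}{1-c/2}dc\le\frac{5}{12\sqrt3}<\frac14 .$$

The positive part exceeds the negative part, and the proof is complete.

The damping condition of case (a) is mild. The standard rate is a positive combination of $\{\int_0^sr^2(E_V+E_M)dr\}^{1/2}$, $s(\int_0^sE_Mdr)^{1/2}$ and $s^2$. It satisfies the condition whenever $E_V/s$ and $E_M/s$ are nonincreasing. The spectra may thus grow as fast as $q$, and the inverse-cascade range is included. Case (b) assumes nothing about the damping below $k_m$. Case (c) covers the inertial-range rates $s^{2/3}$ and $s$.

The constants 1 in case (a) and 3 in case (c) cannot be increased. Take $\mu_s=s^j$, $\Theta=1/\mu$, and spectra supported at $q\gg k_m$. Then $\theta=\theta_{kqq}\{1-j\kappa c/2+o(\kappa)\}$. Since $[f_M]=\kappa^2/4$ and $[c^2]=1/8$, eq. (4) becomes, to leading order,

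$$\nu_{Bv}=\frac14\int\theta_{kqq}\{jE_V-(4-j)E_M\}dq .$$

This changes sign at $E_V/E_M=1$ for $j=2$, and at $E_V/E_M=3$ for $j=1$.

We remark that the slope condition of ref. 2 is insufficient at every finite $k$. Take $\theta=(k^2+p^2+q^2)^{-1}$, with $E_M=0$ and $E_V=1/q$ above $k_m$. Write $\mathbf q=\mathbf r-\mathbf k/2$, $h=k/2$ and $X=r\cos\chi$, where $\chi$ is the angle between $\mathbf r$ and $\mathbf k$. Then $\theta$ depends only on $r$, and each circle of radius $r$ contributes to eq. (4) in proportion to $\int\sin^2\!\chi\,(h-X)q^{-4}d\chi$. Only circles with $r>h$ occur. Over a full circle this integral vanishes, as one sees by differentiating $\oint\sin^2\!\chi\,q^{-2}d\chi=\pi/r^2$ in $h$. The part of the integrand even in $X$ has the sign of $(r^2+h^2)^2-4r^2X^2$, and the cutoff removes the largest values of $|X|$. Hence $\nu_{Bv}>0$, and by continuity this persists for spectra slightly steeper than $1/q$.

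We now turn to results without closure. Set $\nu=\eta=0$ in a periodic square. Let $(\bar{\mathbf v},\bar{\mathbf B})$ be any smooth solution of eq. (2) for $0\le t\le T$, with $\bar{\mathbf B}\neq0$ almost everywhere. We add fluctuations $(\mathbf u,\mathbf b)$ and calculate their work on this solution to second order in their amplitude. For this purpose $\mathbf z^\pm=\mathbf u\pm\mathbf b$ obey

$$D^\pm\mathbf z^\pm+\mathbf z^\mp\cdot\nabla\mathbf Z^\pm=-\nabla p',\qquad D^\pm=\partial_t+\mathbf Z^\mp\cdot\nabla, \tag{8}$$

where $\mathbf Z^\pm=\bar{\mathbf v}\pm\bar{\mathbf B}$. With $\langle\ \rangle$ denoting the space and ensemble average, the work of the stretching term is

$$W_{Bv}=\int_0^t\langle\bar{\mathbf B}\cdot(\mathbf b\cdot\nabla\mathbf u)\rangle dt=-\int_0^t\langle u_ib_j\partial_j\bar B_i\rangle dt. \tag{9}$$

Likewise $W_{vB}$, $W_{vv}$ and $W_{BB}$ are the time integrals of $\langle b_iu_j\partial_j\bar B_i\rangle$, $\langle u_iu_j\partial_j\bar v_i\rangle$ and $-\langle b_ib_j\partial_j\bar v_i\rangle$.

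The initial fluctuations are homogeneous and isotropic:

$$\mathbf z^\pm=\sum_{\mathbf q} c^\pm_{\mathbf q}\,(\mathbf q^\perp/q)\exp(i\mathbf q\cdot\mathbf x).$$

Here $\perp$ denotes rotation by a right angle. The pair $(c^+_{\mathbf q},c^-_{\mathbf q})$ has covariance matrix $k_m^{-2}\Gamma(q/k_m)$, with $\Gamma$ continuous and compactly supported in $[1,\infty)$. The spectral shape, the ratio $E_V/E_M$ and the cross helicity are otherwise arbitrary. We let $k_m\to\infty$ and denote the limits of the initial energies $\langle|\mathbf z^\pm|^2\rangle/4$ by $\mathcal E^\pm$.

We follow each Fourier mode along Alfvén rays. The ray picture is known from studies of phase mixing [9], and the short-wave method from stability theory [10]. Its use for eddy viscosity goes back to Kraichnan [8].

Let $X_t^\pm$ be the area-preserving map generated by the velocity $\mathbf Z^\mp$. For a mode of $\mathbf z^+$ with unit amplitude and direction $\mathbf n=\mathbf q/q$, put

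$$\phi=\mathbf n\cdot(X^+_t)^{-1}(\mathbf x),\qquad \boldsymbol\xi=\nabla\phi,\qquad \mathbf e=\boldsymbol\xi^\perp/|\boldsymbol\xi| .$$

Then $D^+\phi=0$ and $D^-\phi=\omega$, where $\omega=2\bar{\mathbf B}\cdot\boldsymbol\xi$. For smooth $f$, define the solenoidal field

$$\mathbf w_f=(iq)^{-1}\nabla^\perp\{f|\boldsymbol\xi|^{-1}\exp(iq\phi)\}=\{f\mathbf e+O(1/q)\}\exp(iq\phi).$$

Fix $\epsilon>0$ and try $\mathbf z^+=\mathbf w_1$, $\mathbf z^-=\mathbf w_f/q$, with

$$f=\frac{i\omega\zeta}{\omega^2+\epsilon^2},\qquad \zeta=e_ie_j\partial_jZ^-_i .$$

Up to $O(1/q)$, the left sides of eq. (8) are $(D^+\mathbf e)\exp(iq\phi)$ and $(i\omega f\mathbf e+\mathbf e\cdot\nabla\mathbf Z^-)\exp(iq\phi)$. Their components along $\boldsymbol\xi$ are gradients to the same accuracy and are absorbed by the pressure. Their amplitudes along $\mathbf e$ are $0$ and $\epsilon^2\zeta/(\omega^2+\epsilon^2)$. The energy estimate for eq. (8) and Gronwall's inequality then show that the exact solution satisfies

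$$\|\mathbf z^+-\mathbf e\exp(iq\phi)\|+\|\mathbf z^-\|\le Cr_\epsilon(\mathbf n)+\frac{C_\epsilon}q,\qquad r_\epsilon=\int_0^T\Big\|\frac{\epsilon^2}{\omega^2+\epsilon^2}\Big\|dt. \tag{10}$$

The norm is that of $L^2$, and $C$ is independent of $\epsilon$ and $\mathbf q$.

The function $r_\epsilon$ is continuous in $\mathbf n$. Its angular average tends to zero with $\epsilon$, because $\omega$ vanishes for only two directions $\mathbf n$ wherever $\bar{\mathbf B}\ne0$. By homogeneity each $W$ is a sum over $\mathbf q$. The errors in this sum therefore vanish if we let $k_m\to\infty$ and then $\epsilon\to0$. Modes of $\mathbf z^-$ are treated in the same way, and we label the two families by $\pm$.

Products of the two families have the form $\int\langle H\exp\{iq(\phi^+-\phi^-)\}\rangle dt$ with smooth $H$. Split $H$ using the weights $\omega^2/(\omega^2+\epsilon^2)$ and $\epsilon^2/(\omega^2+\epsilon^2)$. Since $D^-(\phi^+-\phi^-)=\omega$, integration by parts bounds the first piece by $C_\epsilon/q$. The second is bounded by $Cr_\epsilon$. These products vanish in the same limit.

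Within one family $\mathbf u=\pm\mathbf b$. Thus $W_{vB}+W_{Bv}$ and $W_{vv}+W_{BB}$ tend to zero, and the family contributes

$$W^\pm_{Bv}=\mp\mathcal E^\pm\int_0^t\langle e_ie_j\partial_j\bar B_i\rangle dt,\qquad W^\pm_{vv}=\mathcal E^\pm\int_0^t\langle e_ie_j\partial_j\bar v_i\rangle dt, \tag{11}$$

where the average now includes $\mathbf n$. The gradient of $D^\pm\phi=0$ gives $D^\pm\xi_j=-\xi_i\partial_jZ^\mp_i$. Since $\nabla\mathbf Z^\mp$ is traceless and $\mathbf e$, $\boldsymbol\xi/|\boldsymbol\xi|$ are orthonormal,

$$D^\pm\ln|\boldsymbol\xi|=e_ie_j\partial_j(\bar v_i\mp\bar B_i). \tag{12}$$

The sum of the two works in eq. (11) is therefore $\mathcal E^\pm\langle\ln|\boldsymbol\xi|\rangle$, evaluated at time $t$.

Let $\sigma_\pm$ and $1/\sigma_\pm$ be the singular values of $\nabla X_t^\pm$. Then $|\boldsymbol\xi|^2=\sigma_\pm^2\cos^2\psi+\sigma_\pm^{-2}\sin^2\psi$, where $\psi$ is the angle of $\mathbf n$ from a principal axis. Averaging over $\psi$ gives our second result.

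*For every such large-scale solution and every $t\le T$,*

$$W_{vv}+W_{Bv}\to\mathcal E^+L^++\mathcal E^-L^-,\qquad L^\pm=\Big\langle\ln\frac{\sigma_\pm+\sigma_\pm^{-1}}2\Big\rangle\ge0, \tag{13}$$

*and $W_{BB}+W_{vB}$ tends to the opposite value. The quantity $L^\pm$ vanishes only if $X_t^\pm$ is a rigid motion.*

The stretching term can be separated for the states associated with selective decay and dynamic alignment [11]. Let $\bar{\mathbf B}$ be any magnetostatic equilibrium and let $\bar{\mathbf v}=\lambda\bar{\mathbf B}$, with constant $\lambda\ne\pm1$. Equation (11) gives $W^\pm_{vv}=\mp\lambda W^\pm_{Bv}$, so

$$W_{Bv}\to\frac{\mathcal E^+L^+}{1-\lambda}+\frac{\mathcal E^-L^-}{1+\lambda}. \tag{14}$$

*The stretching term thus feeds every such structure with $|\lambda|<1$, whatever the spectra and cross helicity of the fluctuations.* The threshold is sharp, since the sign reverses for $\lambda>1$ and $\mathcal E^-=0$.

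As an example, take $\bar{\mathbf v}=0$ and $\bar{\mathbf B}=(B_0\sin kx_2,0)$. Here $(\sigma+\sigma^{-1})^2=4+(kB_0t\cos kx_2)^2$, and

$$W_{Bv}\to(\mathcal E^++\mathcal E^-)\ln\frac{1+\sqrt{1+k^2B_0^2t^2/4}}2 .$$

For $kB_0t\ll1$ and $E_V=E_M$, this corresponds to $\nu_{Bv}=-t\int E_Mdq$. That is eq. (1) with $\theta=t$ and spectra vanishing at $k_m$. Equation (14) extends it to arbitrarily large deformation.

At this order the magnetic convection removes what the stretching supplies, and the net gain appears at order $k_m^{-2}$. To find it, let $\bar{\mathbf v}=0$, $\bar{\mathbf B}=\nabla^\perp\bar A$ with $\Delta\bar A=-k^2\bar A$, and $\mathbf b=\nabla^\perp a$. We use the budget of the squared potential, as in theories of diffusivity quenching [12]. From $\partial_ta=-\mathbf u\cdot\nabla\bar A$,

$$\frac d{dt}(W_{vB}+W_{Bv})=-k^2\langle\bar A\,\mathbf u\cdot\nabla a\rangle=-\frac{k^2}2\frac d{dt}\langle a^2\rangle .$$

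The evolution under eq. (8) is bounded in $H^{-1}$, because its adjoint obeys the usual $H^1$ energy estimate. Each residual above is a smooth amplitude times $\exp(iq\phi)$, so it gains a factor $1/q$ in $H^{-1}$. Hence eq. (10) holds in that norm with its right side divided by $q$. To leading order, each mode then has $a=\pm\exp(iq\phi)/(2iq|\boldsymbol\xi|)$.

The average of $|\boldsymbol\xi|^{-2}$ over $\psi$ equals 1, as in Kraichnan's strained eddies [8]. Products of the two families again drop out on averaging in time. Thus $\langle a^2\rangle$ changes from $2\int E_Mq^{-2}dq$ to $\int(E_V+E_M)q^{-2}dq$, where the spectra are the initial ones. Averaged over any fixed time interval,

$$W_{vB}+W_{Bv}=\frac{k^2}2\int_{k_m}^\infty\frac{E_M-E_V}{q^2}dq+o(k_m^{-2}). \tag{15}$$

This is a closure-free counterpart of Pouquet's negative diffusivity, and it bears on the question of ref. 2. When $E_M>E_V$, the structure gains a fraction of order $(k/k_m)^2$ of the fluctuation energy. The rest, magnetic as well as kinetic, is carried at the local wave vectors $q\boldsymbol\xi$, and its mean logarithmic wavenumber increases by $L^\pm$. A negative total eddy viscosity and a forward transfer therefore occur in the same solution. By eq. (14), the work of the stretching term on a static structure equals this forward shift multiplied by the energy.

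In summary, within the EDQNM closure the eddy viscosity of the stretching term is negative up to $k=k_m$ under the conditions (a)–(d), including in the inverse-cascade range. Without closure, eq. (14) gives the work of this term on an aligned coherent structure, and eq. (15) gives the net gain of a static structure with a single wavenumber. These two formulas hold for ideal flow and weak, scale-separated fluctuations. The sign in fully developed turbulence without any closure remains open.
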